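\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tikz}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Gs{\mathsf G}
\def\Hb{\mathbf H}
\def\ER{Erd\H{o}s--R\'enyi\ }
\newcommand{\Ov}{\mathrm{Overlap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\hypersetup{colorlinks=true,linkcolor=blue}

\begin{document}

\title{A simple approximation scheme for the maximal overlap of two independent \ER graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p=n^{-\alpha}$ with $\alpha\in(1/2,1)$. Ding, Du and Gong proved that the maximal overlap of two independent copies of $\mathbf G(n,p)$ is asymptotic to $\frac{n}{2\alpha-1}$, and that a $(1-\varepsilon)$-optimal vertex correspondence can be found in polynomial time. We give a short proof of this theorem, based on one edge count in an explicit graph and one application of Janson's inequality. Our algorithm can be run in time $O(n^2)$ for every fixed $\varepsilon$, which answers a question of the same authors.
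\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the number of edges that two independent random graphs can be made to share by relabeling the vertices of one of them. Let $G$ and $\Gs$ be independent \ER graphs $\mathbf G(n,p)$ on $[n]=\{1,\dots,n\}$, identified with their adjacency matrices. For a permutation $\pi\in S_n$, put
\[
\Ov(\pi)=\sum_{1\le i<j\le n}G_{i,j}\Gs_{\pi(i),\pi(j)}\,.
\]
We give a new proof of the following result. Apart from its last sentence, it is \cite[Theorem~1.1]{DDG}.

\begin{thm}\label{thm:main}
Fix $\alpha\in(1/2,1)$ and $\varepsilon>0$, and let $p=n^{-\alpha}$. For some $C=C(\varepsilon)$, there is a deterministic algorithm that computes from $(G,\Gs)$, in time $O(n^C)$, a permutation $\pi^*\in S_n$ satisfying
\begin{equation}\label{eq:main}
\P\left[\frac{\Ov(\pi^*)}{n}\ge\frac{1-\varepsilon}{2\alpha-1}\right]\to1\quad\text{as }n\to\infty\,.
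\end{equation}
Moreover, $\frac1n\max_{\pi\in S_n}\Ov(\pi)\to\frac1{2\alpha-1}$ in probability. One can take $C=2$ for every $\varepsilon$.
\end{thm}

Throughout, $n$ is sufficiently large, implied constants may depend on $\alpha$ and $\varepsilon$, and running time counts operations on words of $O(\log n)$ bits.

\begin{remark}
In \cite{DDG} the exponent $C$ may grow as $\varepsilon\to0$, and Section~1.2 of that paper asks whether a fixed exponent is possible. The last sentence of Theorem~\ref{thm:main} shows that time linear in the size of the adjacency matrices suffices. Proposition~\ref{prop:time} and Section~\ref{subsec:time} are needed only for this addition.
\end{remark}

\subsection{Background and related results}

The maximal overlap of independent graphs is the natural benchmark for detecting and matching correlated random graphs. Ding, Du and Gong \cite{DDG} attribute the problem of finding its asymptotics to Wu and Xu. Du, Gong and Huang \cite{DGH} obtained an approximation scheme for all $\log n/n\le p\ll\sqrt{\log n/n}$, and gave evidence of a computational gap for denser graphs. Their new analysis in the sparse case concerns $p=n^{-1/2+o(1)}$, and for the densities considered here they rely on \cite{DDG}. The analogous problem for random regular graphs was studied recently by D'Ascenzo and Michielan \cite{DM}.

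The only earlier proof of the sharp lower bound in our range that we know is the one in \cite{DDG}. It first matches a small set of vertices arbitrarily. It then repeatedly matches two copies of a fixed tree, one in each graph, whose leaves have already been matched to each other. We keep this idea, as well as the first moment proof of the upper bound. Most of the work in \cite{DDG} goes into a second moment estimate for each step, conditioned on all earlier successful and failed searches. This calls for a tree satisfying several balance conditions, a random search order, a cap on the reuse of vertices, the FKG inequality, extension counts, and an induction over good events. The proof below needs none of these.

Two further ingredients have earlier sources. The first is a way to show that a maximal packing by copies of a fixed graph covers almost all of a random graph: one applies Janson's inequality to every possible uncovered set and takes a union bound. This argument is due to Ruci\'nski \cite{Ruc}; see also \cite{AY} and \cite[Chapter~4]{JLR}. The inequality in Lemma~\ref{lem:ladder} is the fractional arboricity condition from those works. The second is the shape of our tree, a path with evenly distributed leaves. Such trees, and the graphs formed by gluing copies of them along their leaves, were used by Bukh and Conlon \cite{BC} for Tur\'an problems. Our contribution is to observe that the packing argument applies once $G$ and $\Gs$ are glued along a small set, and that a doubled tree of this shape attains the sharp constant.

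\subsection{An overview of our method}

Write
\begin{equation}\label{eq:theta}
\rho=\frac1{2\alpha-1}>1\quad\text{and}\quad\theta=\rho-1\,,\qquad\text{so that}\qquad\Big(\alpha-\frac12\Big)\theta=1-\alpha\,.
\end{equation}
We need about $\rho=1+\theta$ common edges per vertex. Let $\pi^*$ be the identity on a fixed set $A$ of size $o(n)$. Matching a long path $x_1\dots x_m$ of $G$ to a path $y_1\dots y_m$ of $\Gs$ earns about one common edge per vertex. To earn $\theta$ more, we require that some $d_i$ vertices of $A$ be adjacent both to $x_i$ in $G$ and to $y_i$ in $\Gs$, where the integers $d_i$ have average about $\theta$. The algorithm matches such pairs of paths until none is left among the unmatched vertices.

Since $A$ never changes, whether a pair of paths qualifies does not depend on the earlier choices of the algorithm. Those choices matter only through the two sets of unmatched vertices, for which there are at most $4^n$ possibilities. Janson's inequality shows that given sets of moderate size contain a qualifying pair except with probability $o(4^{-n})$. A union bound then covers every possible run, and no conditioning is needed.

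\section{Proof of Theorem~\ref{thm:main}}

\subsection{Upper bound on the maximal overlap}

\begin{proposition}\label{prop:upper}
For each fixed $\rho'>\rho$, we have $\P[\max_{\pi\in S_n}\Ov(\pi)\ge\rho'n]\to0$.
\end{proposition}

\begin{proof}
Let $k=\lceil\rho'n\rceil\ge n$. Each $\Ov(\pi)$ is binomial with parameters $\binom n2$ and $p^2$. So the probability in question is at most
\[
n!\binom{n^2}{k}p^{2k}\le n^n(\mathrm e np^2)^k=\exp\big((1-\rho'/\rho)\,n\log n+O(n)\big)\to0\,.\qedhere
\]
\end{proof}

\subsection{Preliminaries for the algorithm}

Define the constants
\[
m=\lceil1/\varepsilon\rceil\,,\qquad D_i=\lceil i\theta\rceil\ \ (0\le i\le m)\,,\qquad d_i=D_i-D_{i-1}\ \ (1\le i\le m)\,.
\]
Any $k$ consecutive terms of $d_1,\dots,d_m$ satisfy
\begin{equation}\label{eq:even}
d_{i+1}+\dots+d_{i+k}=D_{i+k}-D_i<k\theta+1\,.
\end{equation}
The \emph{ladder} $\Hb$ is built from two disjoint paths $\mathbf x_1\dots\mathbf x_m$ and $\mathbf y_1\dots\mathbf y_m$, called \emph{rails}. For each $i$ we add $d_i$ new vertices, called \emph{anchors}, and join each of them to $\mathbf x_i$ and $\mathbf y_i$ (see Figure~\ref{fig:ladder}). There are $D_m$ anchors in total. For $S\subset V(\Hb)$, let $e(S)$ be the number of edges of $\Hb$ with both ends in $S$.

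\begin{figure}[ht]
\centering
\begin{tikzpicture}[rail/.style={circle,draw,fill=white,inner sep=2pt},
anc/.style={circle,fill=black,inner sep=2pt}]
\foreach \i in {1,2,3,4}{
  \node[rail,label=above:{$\mathbf x_{\i}$}] (x\i) at (2*\i,0.8) {};
  \node[rail,label=below:{$\mathbf y_{\i}$}] (y\i) at (2*\i,-0.8) {};}
\draw (x1)--(x2)--(x3)--(x4) (y1)--(y2)--(y3)--(y4);
\foreach \i/\s in {1/1.6,1/2.4,2/4,3/5.6,3/6.4,4/8}{
  \node[anc] (a) at (\s,0) {};
  \draw (x\i)--(a)--(y\i);}
\end{tikzpicture}
\caption{The ladder for $\alpha=0.7$ (so $\theta=3/2$) and $m=4$. The upper half will be embedded in $G$, the lower half in $\Gs$, and the black anchors in $A$.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
If $S\subset V(\Hb)$ and $e(S)\ge1$, then $|S|-\alpha e(S)>1$.
\end{lemma}

\begin{proof}
If $S$ misses one of the rails, it spans a forest, and so $|S|\ge e(S)+1>\alpha e(S)+1$.

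Otherwise, let $S$ contain $r$ rail vertices, forming $c\ge2$ maximal subpaths of the rails. Let $b$ be the number of edges inside $S$ that meet an anchor, so that $e(S)=r-c+b$. Anchors have degree two, so $|S|\ge r+b/2$. Summing \eqref{eq:even} over the $c$ subpaths gives $b<r\theta+c$. Hence, by \eqref{eq:theta},
\begin{align*}
|S|-\alpha e(S)&\ge(1-\alpha)r+\alpha c-\Big(\alpha-\frac12\Big)b\\
&>(1-\alpha)r+\alpha c-\Big(\alpha-\frac12\Big)(r\theta+c)=\frac c2\ge1\,.\qedhere
\end{align*}
\end{proof}

\subsection{Description of the algorithm}

Let $t=\lceil n/\log n\rceil$ and $N=\lfloor(n-D_mt)/m\rfloor=(1-o(1))n/m$. Fix disjoint intervals $A,V_1,\dots,V_m\subset[n]$ with $|A|=D_mt$ and $|V_1|=\dots=|V_m|=N$. For $x,y\in[n]\setminus A$, set
\[
w(x,y)=\sum_{a\in A}G_{x,a}\Gs_{y,a}\,.
\]

\begin{defn}\label{def:chain}
For $1\le k\le m$, a \emph{$k$-chain} is a sequence $(x_i,y_i)_{1\le i\le k}$ with $x_i,y_i\in V_i$, such that $x_1\dots x_k$ is a path in $G$, $y_1\dots y_k$ is a path in $\Gs$, and $w(x_i,y_i)\ge d_i$ for all $i\le k$.
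\end{defn}

\begin{algorithm}[H]
\caption{Greedy matching of chains}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\pi^*(a)=a$ for all $a\in A$.
\STATE List all $m$-chains, in any order.
\FORALL{chains $(x_i,y_i)_{1\le i\le m}$ in the list}
\IF{no $x_i$ is yet in the domain of $\pi^*$ and no $y_i$ is yet in its range}
\STATE \emph{Accept} the chain, that is, set $\pi^*(x_i)=y_i$ for $1\le i\le m$.
\ENDIF
\ENDFOR
\STATE Extend $\pi^*$ arbitrarily to a permutation of $[n]$ and return it.
\end{algorithmic}
\end{algorithm}

Note that a vertex of $A$ may serve any number of accepted chains. The list can be produced by testing at most $n^{2m}$ sequences, each in time $O(n)$. Thus Algorithm~\ref{alg} runs in time $O(n^{2m+1})$.

\subsection{Analysis of the algorithm}

The analysis rests on the first of the two propositions below; the second only improves the running time. Both are proved in Section~\ref{sec:proofs}.

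\begin{proposition}\label{prop:chains}
With probability $1-o(1)$, the following holds simultaneously for all choices of $t$-element sets $X_i,Y_i\subset V_i$, $1\le i\le m$: there is an $m$-chain with $x_i\in X_i$ and $y_i\in Y_i$ for every $i$.
\end{proposition}

\begin{proposition}\label{prop:time}
For some constant $K=K(\alpha,\varepsilon)$, Algorithm~\ref{alg} has a deterministic implementation that halts within $Kn^2$ operations with probability $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the event in Proposition~\ref{prop:chains} holds, and let $s$ be the number of accepted chains. When the loop ends, each $V_i$ has exactly $N-s$ vertices outside the domain of $\pi^*$ and exactly $N-s$ outside its range. If $N-s\ge t$, then some $m$-chain has all its $x_i$ outside the domain and all its $y_i$ outside the range. This is impossible, since that chain would have been accepted when it was examined. Hence $s>N-t$.

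Consider an accepted chain. The permutation $\pi^*$ maps the $m-1$ edges of the path $x_1\dots x_m$ to edges of $\Gs$. It does the same for at least $d_i$ edges of $G$ between $x_i$ and $A$, for each $i$. This gives at least $m-1+D_m\ge m\rho-1$ common edges. Different accepted chains give different edges, because their sets $\{x_1,\dots,x_m\}$ are disjoint from one another and from $A$. Therefore
\[
\Ov(\pi^*)\ge(N-t)(m\rho-1)=\Big(\rho-\frac1m-o(1)\Big)n\,.
\]
As $1/m\le\varepsilon<\varepsilon\rho$, this proves \eqref{eq:main} with $C=2\lceil1/\varepsilon\rceil+1$. Since $\varepsilon$ is arbitrary, Proposition~\ref{prop:upper} now yields the convergence in probability.

To obtain $C=2$, run the implementation from Proposition~\ref{prop:time}, and return the identity permutation if it has not halted after $Kn^2$ operations. This changes the probability in \eqref{eq:main} by $o(1)$.
\end{proof}

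\section{Complementary proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:chains}}

We use Janson's inequality \cite{Jan} in the following form (see \cite[Theorem~2.14]{JLR}). Let $R$ be a random subset of a finite set $\Omega$, containing each element independently with probability $p$. Given a finite family $(E_\phi)$ of nonempty subsets of $\Omega$, put
\[
\mu=\sum_\phi p^{|E_\phi|}\,,\qquad\Delta=\sum_{(\phi,\psi):\,E_\phi\cap E_\psi\ne\emptyset}p^{|E_\phi\cup E_\psi|}\,,
\]
where the second sum runs over ordered pairs and includes those with $\phi=\psi$. Then
\begin{equation}\label{eq:janson}
\P[\text{no }E_\phi\text{ is contained in }R]\le\exp\Big(-\frac{\mu^2}{2\Delta}\Big)\,.
\end{equation}

Form a graph $\Gamma$ by taking vertex-disjoint copies of $G$ and $\Gs$, deleting the edges inside $A$ from both, and identifying the two copies of each $a\in A$. Let $\Omega$ be the set of possible edges of $\Gamma$. Each element of $\Omega$ corresponds to its own vertex pair of $G$ or of $\Gs$. So $R=E(\Gamma)$ contains each of them independently with probability $p$.

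Fix the sets $X_i,Y_i$. To the vertices $\mathbf u$ of $\Hb$ we assign pairwise disjoint $t$-element sets $W_{\mathbf u}\subset V(\Gamma)$ as follows. The vertex $\mathbf x_i$ receives $X_i$ in the copy of $G$, and $\mathbf y_i$ receives $Y_i$ in the copy of $\Gs$. The $D_m$ anchors receive the parts of a fixed partition of $A$ into sets of size $t$. For $\phi\in\prod_{\mathbf u}W_{\mathbf u}$, let
\[
E_\phi=\big\{\{\phi(\mathbf u),\phi(\mathbf v)\}:\{\mathbf u,\mathbf v\}\in E(\Hb)\big\}\,.
\]
We have $E_\phi\subset\Omega$, since no edge of $\Hb$ joins two anchors or joins the two rails. If $E_\phi\subset R$, then $(\phi(\mathbf x_i),\phi(\mathbf y_i))_{1\le i\le m}$ is a chain of the required kind.

Let $\Hb$ have $h$ vertices and $f$ edges, so that $\mu=t^hp^f$. For each $S\subset V(\Hb)$, at most $t^{2h-|S|}$ pairs $(\phi,\psi)$ agree exactly on $S$. For these pairs $|E_\phi\cap E_\psi|=e(S)$, because the sets $W_{\mathbf u}$ are disjoint. Consequently
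\[
\frac{\Delta}{\mu^2}\le\sum_{S:\,e(S)\ge1}t^{-|S|}p^{-e(S)}\le(\log n)^h\sum_{S:\,e(S)\ge1}n^{-(|S|-\alpha e(S))}=o(1/n)\,,
\]
where the last step uses Lemma~\ref{lem:ladder} and the fact that $\Hb$ does not depend on $n$. By \eqref{eq:janson}, the required chain exists except with probability $o(4^{-n})$, uniformly in the choice of the $X_i,Y_i$. That choice is determined by the two subsets $\bigcup_iX_i$ and $\bigcup_iY_i$ of $[n]$. A union bound over at most $4^n$ choices completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:time}}\label{subsec:time}

In time $O(n^2)$, build the adjacency lists of both graphs, storing the neighbors in each $V_i$ separately. Next compute the table $w$: start from zero, and add one to $w(x,y)$ for every triple $(a,x,y)$ with $a\in A$, $x,y\notin A$ and $G_{x,a}=\Gs_{y,a}=1$. These triples can be read off the adjacency lists, and their number $Z_0$ satisfies $\E Z_0\le n^3p^2=o(n^2)$.

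List the $1$-chains in time $O(n^2)$. Then, for $k=1,\dots,m-1$, obtain the $(k+1)$-chains from the $k$-chains as follows. For each $k$-chain, run through all pairs $(x,y)\in V_{k+1}^2$ such that $x$ is adjacent to $x_k$ in $G$ and $y$ is adjacent to $y_k$ in $\Gs$, and test whether $w(x,y)\ge d_{k+1}$. Let $Z_k$ be the total number of tests at stage $k$. There are at most $Z_k$ resulting chains, and each chain is stored or examined in time $O(1)$. Thus the whole algorithm takes time $O(n^2+Z_0+Z_1+\dots+Z_{m-1})$.

A test at stage $k$ is specified by the $2k+2$ vertices of two paths. If it is performed, then the $2k$ path edges are present, and for each $i\le k$ some $d_i$ distinct vertices of $A$ witness $w(x_i,y_i)\ge d_i$. Each choice of paths and witnesses prescribes $2k+2D_k$ distinct edges. By \eqref{eq:theta} we have $(np)^2=(np^2)^{-\theta}$, and hence
\[
\E Z_k\le n^{2k+2}|A|^{D_k}p^{2k+2D_k}=n^2\Big(\frac{|A|}{n}\Big)^{D_k}(np^2)^{D_k-k\theta}\le n|A|=o(n^2)\,.
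\]
Here we used $D_k\ge1$, $D_k\ge k\theta$ and $np^2<1$. By Markov's inequality, $Z_0+\dots+Z_{m-1}\le n^2$ with probability $1-o(1)$, which proves the proposition.\qed

\begin{thebibliography}{9}

\bibitem{AY}
N.~Alon and R.~Yuster.
\newblock Threshold functions for $H$-factors.
\newblock {\em Combin. Probab. Comput.} 2 (1993), 137--144.

\bibitem{BC}
B.~Bukh and D.~Conlon.
\newblock Rational exponents in extremal graph theory.
\newblock {\em J. Eur. Math. Soc.} 20 (2018), 1747--1757. arXiv:1506.06406.

\bibitem{DM}
A.~D'Ascenzo and R.~Michielan.
\newblock Maximum edge overlap between independent random regular graphs.
\newblock Preprint, 2026. arXiv:2610.41735.

\bibitem{DDG}
J.~Ding, H.~Du and S.~Gong.
\newblock A polynomial-time approximation scheme for the maximal overlap of two independent Erd\H{o}s--R\'enyi graphs.
\newblock {\em Random Structures Algorithms} 65 (2024). arXiv:2210.07823. Numbering refers to the arXiv version of October 2022.

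\bibitem{DGH}
H.~Du, S.~Gong and R.~Huang.
\newblock The algorithmic phase transition of random graph alignment problem.
\newblock {\em Probab. Theory Related Fields} 191 (2025), 1233--1288. arXiv:2307.06590.

\bibitem{Jan}
S.~Janson.
\newblock Poisson approximation for large deviations.
\newblock {\em Random Structures Algorithms} 1 (1990), 221--229.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
\newblock Wiley, New York, 2000.

\bibitem{Ruc}
A.~Ruci\'nski.
\newblock Matching and covering the vertices of a random graph by copies of a given graph.
\newblock {\em Discrete Math.} 105 (1992), 185--197.

\end{thebibliography}

\end{document}
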